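\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sgn}{\mathbb{S}}
\newcommand{\OM}{\mathbf{OM}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RP}{\R P^\infty}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\simp}{\operatorname{si}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Ps}{\mathrm{Ps}}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
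\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}\textbf{#1}}{\end{numbered}}

\begin{document}

\title{The $K$-theory of oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the algebraic $K$-groups of the proto-exact category of oriented matroids, of which only $K_0$ had been computed. We show that the $K$-theory space is the product of $\Omega^\infty\Sigma^\infty(\RP_+)$ and a space $K(\Sgn)$ attached to the sign hyperfield. We construct a map $\Z\times BO\to K(\Sgn)$ which is injective on all homotopy groups and bijective in degrees at most $6$. This determines $K_1,\dots,K_6$. It also shows that every $K_{4j}$ is infinite, although the sign hyperfield has only three elements. Surjectivity in degrees $7$ and above is left open.
\end{abstract}

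\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Background}

\noindent{\bf $K$-theory of matroids.}
Restriction and contraction of matroids behave like the two ends of a short exact sequence. Eppolito, Jun, and Szczesny~\cite{EJS} made this precise by showing that pointed matroids form a proto-exact category in the sense of Dyckerhoff and Kapranov~\cite{DK}, so that they have algebraic $K$-groups. They proved that $K_0\cong\Z^2$, and that $K_n$ contains the $n$th stable homotopy group of spheres.

Jun, Sistko, and Wright~\cite{JSW} extended the construction to matroids with coefficients~\cite{BB} in a perfect idyll. They found $K_0\cong\Z^2$ for all coefficients, and raised the problem of detecting the coefficients in the higher groups~\cite[Remark~5.6]{JSW}. Wittich~\cite{Wittich} has since computed $K_1$ for ordinary matroids. For oriented matroids, which are the matroids over the sign hyperfield $\Sgn=\{0,1,-1\}$, we know of no computation beyond $K_0$.

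\bigskip

\noindent{\bf Oriented matroids and real vector bundles.}
Oriented matroids have long been expected to carry the topology of real vector bundles. The expectation comes from the combinatorial formulae for Pontryagin classes of Gabrielov, Gelfand, and Losik~\cite{GGL} and of Gelfand and MacPherson~\cite{GM}. It is usually expressed through MacPherson's poset of oriented matroids and weak maps~\cite{MacPherson}. Anderson~\cite{Anderson} compared this poset with the real Grassmannian on homotopy groups in degrees at most $2$. Anderson and Davis~\cite{AD} gave it a spherical quasifibration, and thereby detected the Stiefel--Whitney classes and the image of $J$. A published proof that it has the homotopy type of the Grassmannian was withdrawn~\cite{Biss}. Two difficulties pervade the subject: an oriented matroid need not be realizable, and its space of realizations can have the homotopy type of any finite complex~\cite{Mnev88}.

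The $K$-theory of oriented matroids is built from minors and isomorphisms alone. Weak maps, which model the degeneration of a vector configuration, are not part of its definition.

\bigskip

\noindent{\bf Decomposition spaces and presheaves.}
The Waldhausen construction of a proto-exact category is a decomposition space, or $2$-Segal space~\cite{DK}, \cite{GKT}. For oriented matroids, a decomposition of the object is just a decomposition of its ground set; in other words, the map which forgets the matroid is CULF. A decomposition space which is CULF over a base can be handled as a presheaf on the twisted arrow category of that base (Kock and Spivak~\cite{KS}, Hackney and Kock~\cite{HK1}, \cite{HK2}). Here the base consists of finite sets with signs, and the slices of its twisted arrow category are cubes. The $K$-theory is therefore assembled from one $n$-cube for each oriented matroid on $n$ elements.

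\subsection*{Contributions of the present paper}

Write $K(\OM)$ for the $K$-theory space of oriented matroids. We first separate the part which is due to the ground set.

\bigskip

{\bf Theorem.} (Cf.~Theorem~\ref{thm:split} and Proposition~\ref{prop:segal}.)
{\em There is an equivalence
$$K(\OM)\simeq\Omega^\infty\Sigma^\infty(\RP_+)\times K(\Sgn),$$
where $K(\Sgn)$ is the group completion of the classifying space of loopless oriented matroids and spanning embeddings.}

\bigskip

Our main result compares the second factor with real topological $K$-theory.

\bigskip

{\bf Theorem~\ref{thm:main}.}
{\em There is a map $\Z\times BO\to K(\Sgn)$ which is injective on $\pi_n$ for every $n$, and bijective for $n\leq6$.}

\bigskip

{\bf Corollary~\ref{cor:table}.}
{\em The group $K_{4j}(\OM)$ is infinite for every $j$, and the first seven $K$-groups are}
$$
\begin{array}{c|ccccccc}
n&0&1&2&3&4&5&6\\\hline
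K_n(\OM)&\Z^2&(\Z/2)^3&(\Z/2)^3&\Z/24\oplus\Z/8&\Z\oplus\Z/2&0&(\Z/2)^2
\end{array}
$$

\bigskip

Thus the higher groups do detect the coefficients, and they see much more than the units $\pm1$. The contrast with finite fields, whose higher $K$-groups are all finite~\cite{QuillenFinite}, begins in degree $4$. The first class of infinite order is carried by five lines in the plane (\ref{ex:pentagon}). We also show that all the groups are finitely generated (Proposition~\ref{prop:fg}), and that the corollary holds for realizable oriented matroids as well (Proposition~\ref{prop:classes}).

We do not determine $K_n(\OM)$ for $n\geq7$. In those degrees the theorem gives only a lower bound.

\bigskip

The proof compares oriented matroids with two geometric objects. If each oriented matroid is weighted by its space of realizations, then $K(\Sgn)$ is replaced by $\Z\times BO$, however complicated the individual spaces are (Corollary~\ref{cor:BO}). Forgetting the realizations changes only cubes of large dimension, which gives the result in low degrees. If each oriented matroid is weighted instead by its representations by pseudospheres, taken up to homeomorphism, then nothing changes, but we acquire a bundle of topological spheres (Proposition~\ref{prop:top}). This bundle detects all of $\pi_*BO$.

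Several of the techniques are adapted from earlier work. The filtration by cubes follows Quillen's rank filtration~\cite{QuillenFG}; a cubical space of graphs appears in~\cite{BCGP}, and related complexes of matroids in~\cite{BBZ}. Contracting a complex by adjoining generic vectors is a standard device in the homology of linear groups~\cite{Suslin}. The use of the sphere of covectors and of the $J$-homomorphism is due to Anderson and Davis~\cite{AD}, and fibre bundles built from cell decompositions were studied by Mn\"ev~\cite{Mnev07}.

\section{Preliminaries}

This section fixes conventions and states the results that we quote.

\subsection{Oriented matroids}

\begin{para}{Signed sets.}
A {\em signed set} is a finite set $E$ with a free involution $e\mapsto-e$. Maps of signed sets are equivariant, and subsets are stable under the involution. An oriented matroid $M$ of rank $r$ on $E$ is a pair $\pm\chi$ of functions $E^r\to\{0,1,-1\}$, odd in each variable, whose restriction to a set of orbit representatives is a chirotope~\cite[\S3.5]{OM}. With this convention, isomorphisms include reorientations. Rank, closure, flats, and loops refer to the underlying matroid on the orbits, and we say that $M$ has $n$ {\em elements} if there are $n$ orbits.

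If $F$ is a flat of rank $a$, the chirotopes of the restriction and the contraction can be chosen so that
\begin{equation}\label{eq:product}
\chi_M(x,z)=\chi_{M|F}(x)\,\chi_{M/F}(z),\qquad x\in F^a,\quad z\in(E\setminus F)^{r-a}.
\end{equation}
Two nonloops are {\em parallel} if every covector takes the same value on them. The parallel classes of a loopless $M$ form a signed set, which carries the {\em simplification} $\simp M$.
\end{para}

\begin{para}{Lexicographic extensions.}\label{lex}
A list $c_1,\dots,c_s\in E$ determines an extension of $M$, of the same rank, by one element $p=[c_1,\dots,c_s]$ (see \cite[\S7.2]{OM}). For $x\in E^{r-1}$, the value $\chi(p,x)$ is the first nonzero term of
$$\chi(c_1,x),\ \dots,\ \chi(c_s,x),$$
and is zero if there is none.
\end{para}

\begin{para}{Realization spaces.}\label{real}
Let $\R^E$ be the space of odd functions $E\to\R$. For a subspace $W\subset\R^E$, the evaluations at the elements of $E$ form a spanning configuration in $W^*$, and hence define an oriented matroid. Let $R(M)$ be the subspace of the Grassmannian consisting of those $W$ which give $M$. Equivalently, it is the space of configurations $v\colon E\to\R^r$ realizing $M$, modulo $\GL_r=\GL_r(\R)$. It may be empty. Orthogonal complement identifies it with $R(M^*)$, where $M^*$ is the dual.

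For $I\subset J\subset E$ there is a map
$$R(M)\longrightarrow R(M|J/I),\qquad W\longmapsto\{\,w|_{J\setminus I}: w\in W,\ w|_I=0\,\}.$$
It is continuous, since all the dimensions involved are fixed by $M$.

A realization $v$ divides $(\R^r)^*$ into relatively open pointed cones, one for each covector $X$. Let $b_X(v)$ be the sum of the unit vectors on the extreme rays of the closure of this cone. These rays correspond to the cocircuits below $X$. So $b_X(v)$ lies in the cone of $X$ and depends continuously on the realization $v$ of $M$.
\end{para}

\begin{para}{Two classical theorems.}\label{classical}
(a) Every oriented matroid of rank at most $3$ with at most $8$ elements is realizable (Goodman and Pollack~\cite{GP}).

(b) A loopless oriented matroid $M$ of rank $r\geq1$ is represented by an essential arrangement of pseudospheres in $S^{r-1}$ (Folkman and Lawrence~\cite{FL}; see \cite[\S\S5.1--5.2]{OM}). We use this in the following form. Call a map $s\colon S^{r-1}\to\{0,1,-1\}^E$ a {\em cell model} of $M$ if its image is the set of nonzero covectors, and its nonempty fibres are the open cells of a regular CW structure whose face order is the order of the covectors. Then $M$ has a cell model whose restriction to each spanning subset $J$ is a cell model of $M|J$.
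\end{para}

\subsection{Homotopy colimits and \texorpdfstring{$K$}{K}-theory}

\begin{para}{Homotopy colimits.}\label{hocolim}
By an equivalence of spaces we mean a weak homotopy equivalence. Homotopy colimits and realizations are formed after passing to singular complexes. For a presheaf of spaces $G$ on a small category $\cC$, write $B(\cC;G)$ for its homotopy colimit, so that $B(\cC;*)=B\cC$. It is the classifying space of the topological category of pairs $(c,x)$ with $x\in G(c)$. Continuous natural transformations between functors of such categories give homotopies. We need two further facts.

(a) If $i\colon\mathcal A\to\cC$ has contractible comma categories $i\downarrow c$, then $B(\mathcal A;Gi)\to B(\cC;G)$ is an equivalence~\cite[Theorem~19.6.7]{Hirschhorn}. For $G=*$ one may use the categories $c\downarrow i$ instead~\cite[Theorem~A]{QuillenI}.

(b) Let $c\mapsto U_c$ be a functor from a small category to the open subsets of a space $X$. If for each $x\in X$ the full subcategory of those $c$ with $x\in U_c$ is contractible, then $\operatorname{hocolim}U_c\to X$ is an equivalence~\cite[Theorem~A.3.1]{HA}.
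\end{para}

\begin{para}{Group completion.}\label{gc}
Let $Y$ be a simplicial space with $Y_0\simeq*$ which satisfies the Segal condition $Y_k\simeq Y_1^k$. Then $Y_1$ is equivalent to a topological monoid with classifying space $|Y|$. Suppose that it is homotopy commutative, with monoid of components $\N$, and write $Y(r)$ for the components. Then $\pi_0\Omega|Y|=\Z$, and the canonical map $Y_1\to\Omega|Y|$ gives by translation maps
$$j_r\colon Y(r)\longrightarrow\Omega_0|Y|$$
to the identity component. Up to homotopy these are natural in $Y$ and compatible with the stabilization maps $Y(r)\to Y(r+1)$. The resulting map from the mapping telescope to $\Omega_0|Y|$ is a homology isomorphism~\cite{MS}.
\end{para}

\begin{para}{The category of minors.}\label{Q}
Let $\OM$ be the proto-exact category of~\cite{JSW} for the sign hyperfield; we omit base points from the notation. Its admissible monomorphisms and epimorphisms are, up to isomorphism, the restrictions and the contractions. In the Waldhausen construction, $S_n\OM$ is thus the groupoid of oriented matroids with a chain of subsets $\emptyset=E_0\subset\dots\subset E_n=E$. By definition $K(\OM)=\Omega|S_\bullet\OM|$.

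Let $\cQ$ be the category whose objects are oriented matroids, and in which an arrow $N\to M$ consists of subsets $I\subset J\subset E(M)$ and an isomorphism $N\cong M|J/I$. Then $S_{2n+1}\OM$ is equivalent to the groupoid of strings of $n$ arrows of $\cQ$. Edgewise subdivision, as in \cite[\S1.9]{Waldhausen}, gives
$$K(\OM)\simeq\Omega B\cQ.$$

Let $\cQ^\pm$ be the corresponding category of signed sets, which we also regard as oriented matroids of rank $0$. Taking ground sets is a functor $U\colon\cQ\to\cQ^\pm$. The Waldhausen construction of signed sets is the bar construction of their groupoid under disjoint union. The Barratt--Priddy--Quillen--Segal theorem~\cite{Segal} therefore gives
$$\Omega B\cQ^\pm\simeq\Omega^\infty\Sigma^\infty(\RP_+).$$

By \ref{real}, the realization spaces form a presheaf $R$ on $\cQ$. From now on $G$ stands for either $R$ or the terminal presheaf $*$.
\end{para}

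\section{Flags of flats}

\subsection{Splitting off the ground set}

\begin{para}{Flagged oriented matroids.}\label{Z}
Let $\cZ_k$ be the category of loopless oriented matroids $M$ equipped with flats
$$\emptyset=F_0\subset F_1\subset\dots\subset F_k=E.$$
An arrow into $(M,F)$ is an isomorphism onto a restriction $(M|J,F\cap J)$, where $F_i\cap J$ spans $F_i$ for every $i$. In particular, $\cZ_1$ consists of loopless oriented matroids and spanning embeddings. The category $\cZ_k$ is the disjoint union of subcategories $\cZ(m)$, indexed by $m\in\N^k$, on which $\rk F_i-\rk F_{i-1}=m_i$.

These categories form a simplicial object: a map $\theta\colon[l]\to[k]$ sends $(M,F)$ to $M|F_{\theta(l)}/F_{\theta(0)}$, with flats $F_{\theta(i)}\setminus F_{\theta(0)}$. The induced maps of realization spaces commute with the arrows of $\cZ_k$, for the following reason:
\begin{equation}\label{eq:vanish}
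\text{if $W\in R(M)$ and $w\in W$ vanishes on $I$, then $w$ vanishes on $\cl I$.}
\end{equation}
We thus have simplicial spaces $Z^G$ with $Z^G_k=B(\cZ_k;G)$. We write $Z$ for $Z^*$, and define
$$K(\Sgn):=\Omega|Z|.$$
\end{para}

\begin{theorem}\label{thm:split}
There are equivalences $B(\cQ;G)\simeq B\cQ^\pm\times|Z^G|$, compatible with the map $R\to*$. In particular,
$$K(\OM)\simeq\Omega^\infty\Sigma^\infty(\RP_+)\times K(\Sgn).$$
\end{theorem}

\begin{proof}
The poset of flats is a covariant functor on $\cQ$: the arrow $M|J/I\to M$ sends a flat $F'$ to $\cl_M(F'\cup I)$. Let $\cF_k$ be the category of oriented matroids with an arbitrary chain of flats $F_0\subset\dots\subset F_k$, and of those arrows of $\cQ$ which carry one chain to the other. Explicitly, a pair $I\subset J$ defines an arrow into $(M,F)$ if and only if
\begin{equation}\label{eq:arrow}
I\subset F_0\qquad\text{and}\qquad F_i\cap J\text{ spans }F_i\text{ for all }i.
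\end{equation}
The chain in the source is then given by the sets $(F_i\cap J)\setminus I$.

Consider the augmentation
$$\big|\,k\mapsto B(\cF_k;G)\,\big|\longrightarrow B(\cQ;G).$$
Its source is the realization of a bisimplicial space. If we realize in the direction $k$ first, then over a string $M_0\to\dots\to M_p$ we find the product of $G(M_p)$ with the nerve of the poset of flats of $M_0$. This poset has a largest element, so the augmentation is an equivalence.

The functors $\pi\colon\cF_k\to\cZ_k$ given by $(M,F)\mapsto M|F_k/F_0$ commute with the simplicial operators. By \eqref{eq:vanish}, the maps $R(M)\to R(M|F_k/F_0)$ are natural on $\cF_k$. Hence
$$(U,\pi)\colon B(\cF_k;G)\longrightarrow B\cQ^\pm\times Z^G_k$$
is a map of simplicial spaces, with $B\cQ^\pm$ constant. The next lemma finishes the proof.
\end{proof}

\begin{lemma}
The map $(U,\pi)$ is an equivalence for every $k$.
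\end{lemma}

\begin{proof}
Let $\cP_k\subset\cF_k$ be the full subcategory on which $\rk F_0=0$ and $F_k=E$. The comma category $\cP_k\downarrow(M,F)$ is equivalent to the poset of pairs $I\subset J$ which satisfy \eqref{eq:arrow}, and for which $I$ spans $F_0$ and $J\subset F_k$. The order is inclusion of the intervals $[I,J]$. This poset is contracted by
$$(I,J)\leq(I,F_k)\geq(F_0,F_k).$$
So $B(\cP_k;G)\to B(\cF_k;G)$ is an equivalence, by \ref{hocolim}(a).

An object of $\cP_k$ is the direct sum of its set of loops $L$ and an object $M$ of $\cZ_k$, and the arrows split accordingly. Thus $\cP_k\simeq\cQ^\pm\times\cZ_k$, and $G(L\oplus M)=G(M)$. On this subcategory our map is
$$(L,M)\longmapsto(L\sqcup E(M),M).$$
It is homotopic to the identity, through the natural arrow $L\to L\sqcup E(M)$ of $\cQ^\pm$ given by $I=\emptyset$ and $J=L$.
\end{proof}

\subsection{The Segal condition}

An oriented matroid is far from being determined by its restriction to a flat and its contraction by that flat. We show that the missing information disappears on classifying spaces.

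\begin{prop}\label{prop:segal}
The simplicial space $Z$ satisfies the hypotheses of \ref{gc}. The product on $Z_1$ is homotopic to direct sum, and the components of $Z_1$ are the spaces $B\cZ(r)$.
\end{prop}

\begin{proof}
Let $\cZ_k^{\simp}\subset\cZ_k$ be the full subcategory of simple oriented matroids. Lemma~\ref{lem:lex} below says that
$$q\colon\cZ_k\longrightarrow\cZ_1\times\cZ_{k-1}^{\simp},\qquad(M,F)\longmapsto\big(M|F_1,\ \simp(M/F_1)\big)$$
is an equivalence on classifying spaces. Restricting to the components where $F_1=\emptyset$, we find that the same holds for $\simp\colon\cZ_{k-1}\to\cZ_{k-1}^{\simp}$. Hence $Z_k\to Z_1\times Z_{k-1}$ is an equivalence, and the Segal condition follows by induction. Clearly $Z_0=*$.

Direct sum is a section of $Z_2\to Z_1\times Z_1$. It therefore represents the product, which is consequently homotopy commutative. Finally, every object of $\cZ(r)$ receives an arrow from its restriction to a basis, and all such restrictions are isomorphic. So $\cZ(r)$ is connected.
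\end{proof}

\begin{lemma}\label{lem:lex}
For $k\geq1$, all comma categories $(L,N)\downarrow q$ are contractible. Hence $Bq$ is an equivalence.
\end{lemma}

\begin{proof}
An object of the comma category is an object $(M,F)$ of $\cZ_k$ with arrows $L\to M|F_1$ and $N\to\simp(M/F_1)$, which we treat as inclusions. The direct sum $L\oplus N$ is one. Fix an ordered basis $f_1,\dots,f_a$ of $L$, and representatives $y_1,\dots,y_t$ for the orbits of $E(N)$.

Given an object $M$, choose $e_j\in E(M)$ in the parallel class $y_j$. Let $M^+$ be the result of the successive lexicographic extensions
$$p_j=[f_1,\dots,f_a,e_j],\qquad j=1,\dots,t.$$
In the rule of \ref{lex}, the element $e_j$ is consulted only when the covector $\chi(-,x)$ vanishes on all the $f_i$, and hence on $F_1$. Its value on $e_j$ then depends only on $y_j$. So $M^+$ is independent of the choice of the $e_j$, and is functorial in $M$.

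The same rule shows that $p_j$ is parallel to $e_j$ in $M^+/F_1$. Thus $F_1$ remains a flat, and $\simp(M^+/F_1)=\simp(M/F_1)$. Placing $p_j$ in those flats of the flag which contain $e_j$, we make $M^+$ an object of the comma category. We obtain natural arrows
$$M\longrightarrow M^+\longleftarrow M^\circ,$$
where $M^\circ$ is the restriction of $M^+$ to $E(L)\cup\{\pm p_1,\dots,\pm p_t\}$. It remains to prove that $M^\circ$ does not depend on $M$, for then these arrows contract the comma category.

Let $x$ be an $r$-tuple, $r=\rk M$, made of elements of $L$ and of distinct $p_j$. A {\em substitution} replaces each $p_j$ in $x$ by a member of its list $f_1,\dots,f_a,e_j$. Order the substitutions lexicographically, with larger $j$ more significant. By induction on the number of extensions, $\chi_{M^+}(x)$ is the value of $\chi_M$ on the first substitution that yields a basis of $M$, and is zero if there is no such substitution.

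We claim that this first basis has $a$ entries in $F_1$. Otherwise some $f_i$ lies outside the closure of its entries in $F_1$. The fundamental circuit of $f_i$ then contains an entry outside $F_1$, which must be one of the substituted $e_j$. Exchanging that $e_j$ for $f_i$ gives an earlier substitution which is still a basis, a contradiction.

So only substitutions with exactly $a$ entries in $F_1$ matter. These entries belong to $L$, and the others are among the $e_j$. By \eqref{eq:product}, the values of $\chi_M$ on such tuples are determined by $L$ and $N$, up to one overall sign. Hence so is $M^\circ$.
\end{proof}

\section{Two comparison maps}

\subsection{Realizations and \texorpdfstring{$BO$}{BO}}

\begin{para}{Configurations.}
Fix $m\in\N^k$, and put $r_i=m_1+\dots+m_i$ and $r=r_k$. Let $V_i=\R^{r_i}\subset\R^r$, and let $P_m\subset\GL_r$ be the stabilizer of this flag, with its usual topology. For $(M,F)\in\cZ(m)$, let $\widetilde R(M)$ be the space of realizations $v\colon E\to\R^r$ such that $v(F_i)$ spans $V_i$ for all $i$. This is a presheaf on $\cZ(m)$, and $\widetilde R(M)\to R(M)$ is a principal $P_m$-bundle.

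The objects of the topological category underlying $B(\cZ(m);\widetilde R)$ are simply the {\em configurations}: odd maps $v$ from a signed set to $\R^r\setminus0$ such that each $V_i$ is spanned by the vectors that it contains. The arrows are inclusions of configurations. Note that the oriented matroid is locally constant on the space of objects, by construction.
\end{para}

\begin{prop}\label{prop:generic}
The space $B(\cZ(m);\widetilde R)$ is contractible.
\end{prop}

\begin{proof}
For a nonzero $g\in\R^r$, let $V(g)$ be the smallest $V_i$ containing it. Call $g$ {\em generic} over a finite family of vectors if every subfamily whose span contains $g$ has span containing $V(g)$. A {\em frame} is an ordered basis of $\R^r$ whose first $r_i$ vectors span $V_i$, for all $i$. A sequence of frames is {\em generic} over a family if each of its vectors is generic over that family together with all the preceding vectors. Genericity is inherited by subsequences and by subfamilies. Over any finite family there is a generic frame, because each of its vectors has only to avoid finitely many proper subspaces of some $V_i$.

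Let $\cK$ be the category of nonempty finite sequences of frames, with inclusions of subsequences as arrows. For a configuration $v$, let $\cK_v$ be the full subcategory of sequences generic over $v$. It is nonempty. Given finitely many of its objects $\sigma$, choose a frame $\tau$ generic over $v$ and all of them. The arrows $\sigma\to\sigma\tau\leftarrow\tau$ contract, within $\cK_v$, the full subcategory on these objects. So $\cK_v$ is contractible, and likewise $\cK$.

For $\sigma\in\cK$, let $U_\sigma(M)\subset\widetilde R(M)$ consist of those $v$ over which $\sigma$ is generic. We claim that $U_\sigma(M)$ is open, and that the oriented matroid of $v\sqcup\sigma$ is locally constant on it. (Here $\sigma$ also denotes the configuration formed by its vectors and their negatives.)

Fix $v_0\in U_\sigma(M)$ and adjoin the vectors of $\sigma$ one at a time. Suppose that the family constructed so far has constant oriented matroid near $v_0$. Let $g$ be the next vector, with $V(g)=V_i$, and let $A$ be a subfamily of size $r-1$. Since $V_i$ is spanned by $v(F_i)$, the matroid decides whether $A$ is dependent, and whether its span contains $V_i$. In either case $\det(A,g)$ vanishes near $v_0$. In the remaining case $\det(A,g)$ is nonzero at $v_0$, by genericity, and so has constant sign nearby. This proves local constancy. Genericity of $g$ is a property of the flagged matroid, so it also persists near $v_0$, and the claim follows.

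The spaces $U_\sigma(M)$ form a presheaf on $\cK\times\cZ(m)$. By \ref{hocolim}(b), applied for each $M$, the functor $(\sigma,v)\mapsto v$ induces an equivalence from its homotopy colimit to $B(\cZ(m);\widetilde R)$. By the claim, $(\sigma,v)\mapsto v\sqcup\sigma$ is a continuous functor as well. The natural inclusions
$$v\longrightarrow v\sqcup\sigma\longleftarrow\sigma$$
show that the equivalence is homotopic to a map which factors through the contractible space $B\cK$.
\end{proof}

\begin{cor}\label{cor:BO}
We have $B(\cZ(m);R)\simeq BP_m$. The simplicial space $Z^R$ satisfies the hypotheses of \ref{gc}, and its maps $j_r$ assemble to an equivalence $BO\to\Omega_0|Z^R|$. Hence
$$\Omega|Z^R|\simeq\Z\times BO.$$
\end{cor}

\begin{proof}
Taking homotopy orbits gives maps
\begin{equation}\label{eq:borel}
B(\cZ(m);R)\longleftarrow B(\cZ(m);\widetilde R)_{hP_m}\longrightarrow BP_m.
\end{equation}
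The first is an equivalence because $\widetilde R\to R$ is a principal bundle, and the second by the proposition. Passing to the configurations in the quotients $V_i/V_{i-1}$ is equivariant for $P_m\to\prod_i\GL_{m_i}$. So the Segal map is identified with $BP_m\to\prod_iB\GL_{m_i}$, which is an equivalence since the kernel is contractible.

As before, the product is represented by direct sum. It corresponds to the block sum of matrices, so the telescope is $BO$. By \ref{gc} its map to $\Omega_0|Z^R|$ is a homology isomorphism. Both spaces are connected $H$-spaces, so the map is an equivalence.
\end{proof}

\subsection{Pseudospheres and \texorpdfstring{$B\Top$}{BTop}}

Let $\Top$ be the union of the groups of homeomorphisms of the spaces $\R^r$. Forgetting realizations gives maps
$$\rho_r\colon B\GL_r\simeq B(\cZ(r);R)\longrightarrow B\cZ(r).$$

\begin{prop}\label{prop:top}
For $r\geq1$, the standard map $B\GL_r\to B\Top$ factors up to homotopy through $\rho_r$.
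\end{prop}

\begin{proof}
Regard $S^{r-1}$ as the space of rays in $(\R^r)^*$, and let $H$ be its group of homeomorphisms, so that we have a homomorphism $\GL_r\to H$. A regular CW complex is homeomorphic, cell by cell, to the order complex of its face poset. Hence $H$ acts transitively on the cell models of any $M\in\cZ(r)$. By \ref{classical}(b) there is a cell model which restricts to cell models on all spanning subsets, and by transitivity every cell model does so.

The stabilizer $H_s$ of a cell model $s$ is the group of homeomorphisms preserving each cell. It is contractible. Indeed, identify each closed cell with a disc. Then a cell-preserving homeomorphism of the $(d-1)$-skeleton extends to the $d$-skeleton by coning, continuously in the homeomorphism. Thus, as a space, $H_s$ is the product over all cells of the groups of homeomorphisms of a disc fixing its boundary. These are contractible by the Alexander trick.

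Define a simplicial set $\Ps(M)$ whose $p$-simplices are the maps
$$\Delta^p\times S^{r-1}\longrightarrow\{0,1,-1\}^E,\qquad(t,x)\longmapsto s(h_t^{-1}x),$$
with $s$ a cell model and $h\colon\Delta^p\to H$ continuous. Restriction of sign vectors makes $\Ps$ a presheaf on $\cZ(r)$ with an action of $\Sing H$. We have $\Ps(M)\cong\Sing H/\Sing H_s$, so the homotopy orbit space $\Ps(M)_{hH}\simeq BH_s$ is contractible.

A realization $v\in\widetilde R(M)$ has the cell model $s_v(x)=(\operatorname{sign}x(v_e))_{e\in E}$. Send each nonzero covector $X$ to the point $b_X(v)$ of \ref{real}, extend linearly over chains, and project to the sphere. This is the barycentric subdivision of the fan of $v$. It gives a homeomorphism from the order complex of nonzero covectors to $S^{r-1}$, which respects cells and depends continuously on $v$. Therefore $v\mapsto s_v$ defines a map $\Sing\widetilde R(M)\to\Ps(M)$. It is natural in $M$ and equivariant for $\GL_r\to H$, and we obtain a commutative diagram
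\[
\begin{tikzcd}
B(\cZ(r);R)\ar[d]&B(\cZ(r);\widetilde R)_{h\GL_r}\ar[l,"\simeq"']\ar[r,"\simeq"]\ar[d]&B\GL_r\ar[d]\\
B\cZ(r)&B(\cZ(r);\Ps)_{hH}\ar[l,"\simeq"']\ar[r]&BH
\end{tikzcd}
\]
whose top row is \eqref{eq:borel}. It remains to compose with the map $BH\to B\Top$ given by radial extension, which is the standard one on the subgroup $O(r)\simeq\GL_r$.
\end{proof}

\section{Main theorem}

\subsection{Comparison with real topological \texorpdfstring{$K$}{K}-theory}

By Corollary~\ref{cor:BO}, the simplicial map $Z^R\to Z$ induces a map
$$\rho\colon\Z\times BO\longrightarrow K(\Sgn).$$

\begin{theorem}\label{thm:main}
The map $\rho$ is injective on $\pi_n$ for every $n$, and bijective for $n\leq6$.
\end{theorem}

\begin{cor}\label{cor:table}
For every $n$ there is an injection
$$\pi_n^s\oplus\pi_n^s(\RP)\oplus\pi_n(\Z\times BO)\longrightarrow K_n(\OM),$$
and it is an isomorphism for $n\leq6$. In particular $K_{4j}(\OM)$ is infinite for every $j$, and the groups $K_0(\OM),\dots,K_6(\OM)$ are
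$$\Z^2,\quad(\Z/2)^3,\quad(\Z/2)^3,\quad\Z/24\oplus\Z/8,\quad\Z\oplus\Z/2,\quad0,\quad(\Z/2)^2.$$
\end{cor}

The corollary follows from the theorem, Theorem~\ref{thm:split}, and the known values below (see \cite{Liulevicius} for the second row).
$$
\begin{array}{c|ccccccc}
n&0&1&2&3&4&5&6\\\hline
\pi_n^s&\Z&\Z/2&\Z/2&\Z/24&0&0&\Z/2\\
\pi_n^s(\RP)&0&\Z/2&\Z/2&\Z/8&\Z/2&0&\Z/2\\
\pi_n(\Z\times BO)&\Z&\Z/2&\Z/2&0&\Z&0&0
\end{array}
$$

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On $\pi_0$ the map is the identity of $\Z$, so let $n\geq1$. We use two facts about $B\Top$.

First, $\pi_nBO\to\pi_nB\Top$ is injective. For $n\equiv0\pmod4$ this holds because $\Top/O$ has finite homotopy groups~\cite[Essay~V]{KirbySiebenmann}. For $n=1$ the generator is detected by orientability. For the other $n\equiv1,2\pmod8$, the $J$-homomorphism is injective on $\pi_nBO=\Z/2$, by Adams~\cite{Adams}, and it factors through $\pi_nB\Top$. The remaining groups vanish.

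Second, $B\Top$ is an infinite loop space~\cite{BV}, and hence a retract of $\Omega^\infty\Sigma^\infty B\Top$. So its homotopy groups inject into its stable homotopy groups.

Suppose now that $\alpha\in\pi_nBO$ lies in the kernel of $\rho$, and represent it by $a\colon S^n\to B\GL_r$. By Proposition~\ref{prop:segal} we may apply \ref{gc} to $Z$, and by naturality the composite
$$S^n\xrightarrow{\ a\ }B\GL_r\xrightarrow{\ \rho_r\ }B\cZ(r)\xrightarrow{\ j_r\ }\Omega_0|Z|$$
is nullhomotopic. The map from the telescope of the spaces $B\cZ(r)$ to $\Omega_0|Z|$ is a homology isomorphism, and so an isomorphism on stable homotopy groups. The maps $\rho_r$ commute with stabilization up to homotopy. After increasing $r$ we may therefore assume that $\rho_ra$ is stably trivial.

By Proposition~\ref{prop:top}, the image of $\alpha$ in $\pi_nB\Top$ is then stably trivial. By the two facts, $\alpha=0$. This proves injectivity. Surjectivity for $n\leq6$ follows from Proposition~\ref{prop:connected} below, which says that $|Z^R|\to|Z|$ is $7$-connected.
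\end{proof}

\subsection{The filtration by cubes}

Let $Y_n(G)\subset B(\cQ;G)$ be the homotopy colimit over the full subcategory $\cQ_{\leq n}$ of oriented matroids with at most $n$ elements. For $M$ with $n$ elements, the finite group $\Aut M$ acts on the cube $\square^n=[0,1]^n$ by permuting the coordinates, which are indexed by the orbits of $E$.

\begin{lemma}\label{lem:cubes}
There is a homotopy pushout square
\[
\begin{tikzcd}
\coprod_M\big(\partial\square^n\times G(M)\big)_{h\Aut M}\ar[r]\ar[d]&Y_{n-1}(G)\ar[d]\\
\coprod_M\big(\square^n\times G(M)\big)_{h\Aut M}\ar[r]&Y_n(G),
\end{tikzcd}
\]
natural in $G$, where $M$ runs over the isomorphism classes of oriented matroids with $n$ elements.
\end{lemma}

\begin{proof}
In $\cQ_{\leq n}$, every arrow out of an object with $n$ elements is invertible. A string of arrows therefore consists of a string in $\cQ_{\leq n-1}$ followed by a string of isomorphisms between objects with $n$ elements, either part being possibly absent. This exhibits $Y_n(G)$ as the double mapping cylinder of
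$$Y_{n-1}(G)\longleftarrow\coprod_M\big(B(\cQ_{\leq n-1}\downarrow M)\times G(M)\big)_{h\Aut M}\longrightarrow\coprod_MG(M)_{h\Aut M}.$$
The comma category is equivalent to the poset of intervals $[I,J]\neq[\emptyset,E]$ of subsets of $E$. This is the poset of nonempty proper faces of $\square^n$.
\end{proof}

\begin{lemma}\label{lem:small}
If $M$ has at most $7$ elements, then $R(M)$ is nonempty. If it has at most $6$, then $R(M)$ is contractible.
\end{lemma}

Both statements are classical; we include the short argument.

\begin{proof}
By duality we may suppose that the rank is at most half the number of elements. The first statement then follows from \ref{classical}(a).

For the second, fix a basis of $M$, and identify $R(M)$ with the space of realizations which send it to the standard basis. In rank at most $1$ this is a product of open half-lines. In rank $2$ use polar coordinates for the remaining nonzero vectors. Their lengths are arbitrary, and their angles are subject to linear equations and strict linear inequalities, so the space is contractible. This covers all oriented matroids with at most $5$ elements, and leaves the case of rank $3$ with $6$ elements.

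In that case choose $e$ outside the basis, and let $N$ be the deletion of $e$. We know that $R(N)$ is contractible. A realization $v\in R(N)$ spans a plane for each flat of rank $2$ of $N$. We orient it by a fixed ordered basis of the flat, so that its normal vector is continuous in $v$.

Consider three distinct flats of rank $2$. Each contains two nonloops, and $N$ has five elements, so two of the flats share a nonloop $c$. Their planes meet in the line $\R v_c$. The three normal vectors are therefore dependent exactly when $c$ lies in the third flat, a condition which does not involve $v$. Since $R(N)$ is connected, the oriented matroid of the normal vectors is constant on $R(N)$. It has rank $3$, as the coordinate planes are among the planes.

The fibre of $R(M)\to R(N)$ over $v$ is the set of positions for $v_e$ having a prescribed sign vector $X$ with respect to these planes. It is convex. It is nonempty for some $v$, so $X$ is a covector of the oriented matroid of normal vectors. The points $b_X$ of \ref{real} now give a continuous section, and $R(M)$ retracts onto it linearly in the fibres.
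\end{proof}

\begin{prop}\label{prop:connected}
The maps $B(\cQ;R)\to B\cQ$ and $|Z^R|\to|Z|$ are $7$-connected.
\end{prop}

\begin{proof}
We show by induction that each $Y_n(R)\to Y_n(*)$ is $7$-connected, starting from $Y_{-1}=\emptyset$. Factor this map through the homotopy pushout:
$$Y_n(R)\longrightarrow Y_n(R)\cup_{Y_{n-1}(R)}Y_{n-1}(*)\longrightarrow Y_n(*).$$
The first arrow is $7$-connected by induction. By Lemma~\ref{lem:cubes}, the second is a cobase change of a sum of homotopy orbits of the maps
$$\square^n\times R(M)\ \cup\ \partial\square^n\times CR(M)\longrightarrow\square^n\times CR(M).$$
Here $C$ denotes the cone, the cone on the empty space being a point.

For $n\leq6$ these maps are equivalences, by Lemma~\ref{lem:small}. For $n=7$ the space $R(M)$ is nonempty, so up to equivalence $CR(M)$ is obtained from it by attaching cells of positive dimension. Multiplying by the cube gives cells of dimension at least $8$. For $n\geq8$ the cube alone supplies this dimension. So the maps are $7$-connected in all cases, and this property is preserved by homotopy orbits, sums, and cobase change.

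Passing to the union proves the first assertion. The second follows by Theorem~\ref{thm:split}.
\end{proof}

\section{Complements and an example}

\subsection{Finite generation and minor-closed classes}

\begin{prop}\label{prop:fg}
Every group $K_n(\OM)$ is finitely generated.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cubes},
\begin{equation}\label{eq:layers}
H_d\big(Y_n(*),Y_{n-1}(*)\big)\cong\bigoplus_MH_{d-n}(\Aut M;\Z^{\mathrm{sgn}}),
\end{equation}
where an automorphism acts on the coefficients by the sign of its permutation of the orbits. The sum is finite, the groups $\Aut M$ are finite, and the terms vanish for $n>d$. So $B\cQ$ has finitely generated homology groups. It is a connected $H$-space under direct sum, and Serre's theorem applies.
\end{proof}

For a class $\cM$ of oriented matroids closed under isomorphisms and minors, let $\cQ_\cM\subset\cQ$ be the corresponding full subcategory, and put $K_n(\cM)=\pi_{n+1}B\cQ_\cM$.

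\begin{prop}\label{prop:classes}
If $\cM$ contains all realizable oriented matroids, then Corollary~\ref{cor:table} holds with $\cM$ in place of $\OM$.
\end{prop}

\begin{proof}
The presheaf $R$ is empty outside $\cM$, so $B(\cQ_\cM;R)=B(\cQ;R)$. Hence $B(\cQ;R)\to B\cQ$ factors through $B\cQ_\cM$, and $B(\cQ;R)\to B\cQ_\cM$ is injective on homotopy groups. It is $7$-connected by the proof of Proposition~\ref{prop:connected}.
\end{proof}

\subsection{Degrees four and seven}

\begin{para}{Five lines in the plane.}\label{ex:pentagon}
By \eqref{eq:layers}, the rational homology of $B\cQ$ is computed by a complex with one generator in degree $n$ for each isomorphism class of oriented matroids with $n$ elements and no automorphism of odd sign. Two loops, two coloops, or a circuit or cocircuit of size two all give a transposition. After removing at most one loop and one coloop, a generator of degree at most $5$ is therefore empty, or one of the uniform oriented matroids $U_{2,4}$, $U_{2,5}$, $U_{3,5}$. Each of these is unique up to isomorphism. The first is excluded, since a rotation permutes its four lines cyclically.

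The complex thus vanishes in degrees $3$ and $4$, and is spanned in degree $5$ by $U_{2,5}$ and $U_{3,5}$. On the other hand $B\cQ$ is an $H$-space, so Corollary~\ref{cor:table} gives
$$H_5(B\cQ;\QQ)\cong K_4(\OM)\otimes\QQ\cong\QQ.$$
Duality is an automorphism of $\cQ$ exchanging the two cycles up to sign, so neither is a boundary. Hence $K_4(\OM)\otimes\QQ$ is generated by the oriented matroid of five distinct lines through the origin of $\R^2$. Under $\rho$ this class pairs nontrivially with the first Pontryagin class.
\end{para}

\begin{para}{The first open degree.}
There are nonrealizable oriented matroids of rank $4$ with $8$ elements~\cite[\S1.5]{OM}. Each contributes an $8$-cube to $B\cQ$ which has no counterpart in $B(\cQ;R)$, and this is where the proof of Proposition~\ref{prop:connected} stops. We do not know whether these cubes make $\pi_7K(\Sgn)$ nonzero, nor whether $\rho$ is an equivalence.
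\end{para}

\end{document}
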